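# Two-arc-transitive Cayley graphs on simple groups: soluble stabilizers in every valency, and the last two tetravalent cases

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $\Gamma$ be a connected Cayley graph on a finite non-abelian simple group $G$, so that $G\le \operatorname{Aut}\Gamma$ is regular on the vertices. The graph is *normal* if $G\trianglelefteq\operatorname{Aut}\Gamma$.

**Theorem (Du and Feng [5]).** *If $\Gamma$ is tetravalent, 2-arc-transitive and not normal, then $\operatorname{Aut}\Gamma$ has a normal arc-transitive simple subgroup $T>G$. The pair $(G,T)$ is $(M_{11},M_{12})$, or $(A_{n-1},A_n)$ with $n\in\{24,36,72,144,432,11664\}$.*

Du and Feng found the graphs for the first five pairs by computer, and left the last two as candidates. The other relevant results known to me are as follows.

- In valency 3 the only pair is $(A_{47},A_{48})$ [18]. Tetravalent graphs with stabilizer $A_4$ or $S_4$ are also studied in [8].
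- Analogous theorems hold for valency 5 [6] and, when the vertex stabilizer is soluble, for valency 7 [14] and all larger prime valencies [19].
- For arbitrary valency, Fang, Praeger and Wang [7] describe the quotient of $\operatorname{Aut}\Gamma$ by a maximal intransitive normal subgroup. For almost simple automorphism groups, the classification of exact factorizations [2, 10] supplies candidates, and [13] treats alternating $G$. An early arXiv version of [10] also applied normal quotients and exact factorizations to locally primitive Cayley graphs on simple groups. That material is not used here.
- Conder [3] constructed 7-arc-transitive Cayley graphs of every valency $3^t+1$.

We improve the Du–Feng theorem in two directions. First we remove the restriction on the valency. We keep only the solubility of the vertex stabilizer, which is automatic in valency at most 4.

**Theorem A.** *Let $\Gamma$ be a connected graph of valency $d\ge3$, and let $G\le X\le\operatorname{Aut}\Gamma$, where $G$ is non-abelian simple and regular on vertices and $X_v$ is soluble. Suppose that $X$ is 2-arc-transitive, or that $X$ is locally primitive and $\gcd(d,6)=1$. Then either $G\trianglelefteq X$, or $X$ has a normal arc-transitive simple subgroup $T>G$ and $(G,T)$ is one of:*

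- *(a) $(A_{n-1},A_n)$, with $n=|T_v|$;*
- *(b) $(A_{d-2},A_d)$;*
- *(c) $(M_{11},M_{12})$, with $d=4$;*
- *(d) $(A_5,\mathrm{PSL}_2(d))$ with $d\in\{11,29,59\}$, or $(M_{22},M_{23})$ with $d=23$.*

*For 2-arc-transitive $X$, each of (a), (b), (c) occurs, and (d) occurs only for $\Gamma=K_{60}$.*

So, over all valencies, $M_{11}$ is the only non-alternating non-abelian simple group with a connected non-normal 2-arc-transitive Cayley graph whose stabilizers are soluble.

Second, we settle the two remaining tetravalent cases.

**Theorem B.** *Up to isomorphism there are exactly $8032$ connected tetravalent 4-arc-transitive Cayley graphs on non-abelian simple groups:*

- *$752$ graphs on $A_{431}$, with full automorphism group $A_{432}$;*
- *$7280$ graphs on $A_{11663}$, with full automorphism group $A_{11664}$. These are 7-arc-transitive.*

*In particular, all seven pairs of Du and Feng occur.*

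The idea of using permutation representations of an amalgam in which the vertex group is regular appears in [3], and I claim no priority for bare existence in the 7-arc-transitive case. What is new in Theorem B is the complete determination.

The proofs use the classification of finite simple groups through the cited results, and need no new machine computation. Insoluble stabilizers are not treated. Groups act on the right. We write $X_{uv}$ for an arc stabilizer, $X_v^{[1]}$ for the kernel of $X_v$ on the neighbourhood $\Gamma(v)$, and $n_p$ for the $p$-part of $n$. Standard data on simple groups are from [4, 9].

## 2. Proof of Theorem A

Let $d\le4$ and suppose $\Gamma$ is not normal. Then [5, 18] give $T\trianglelefteq\operatorname{Aut}\Gamma$ as in (a) or (c). Since $G$ is maximal in $T$, the normal subgroup $X\cap T$ of $X$ is $G$ or $T$, as required. From now on $d\ge5$.

### 2.1 Local structure

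Fix an edge $\{u,v\}$. The soluble primitive group $X_v^{\Gamma(v)}$ is affine, so $d$ is a power of a prime $r$. We have
$$X_u^{[1]}\cap X_v^{[1]}=1. \tag{1}$$
For $r\geq5$ this is a theorem of Weiss; see [16, Theorem 1.1]. For 2-arc-transitive $X$, (1) can fail only if $X_v^{\Gamma(v)}$ has a normal subgroup $\mathrm{PSL}_m(q)$ acting on projective points [17]. Solubility would then force $d\le4$.

Let $L$ be the normal closure of $G$ in $X$. It is perfect. Assume $L\ne G$ and put $Y=L_v\neq1$. Then $L=GY$ and $G\cap Y=1$.

**Lemma 1.** *The group $V=O_r(Y)$ is elementary abelian and regular on $\Gamma(v)$, and $X_{uv}$ acts irreducibly on it. Hence $Y=V\rtimes L_{uv}$, and $L=\langle Y,g\rangle$ for some $g\in L$ interchanging $u$ and $v$. Put $N=L_v^{[1]}$ and $Y_0=Y/C_Y(V)$. Then:*

1. *$|Y|=d\,|Y_0|\,|N|$, where $|N|$ divides $|Y_0|$ and $O_r(N)=1$.*
2. *If $s$ is a prime with $|O_s(Y)|^2>|Y|_s$, then $s=r$.*
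3. *A non-trivial characteristic subgroup of $L_{uv}$ fixes no non-zero vector of $V$.*
4. *If the odd part of $|Y|$ is $15$, then $r=2$.*

*Proof.* By (1), $X_u^{[1]}$ embeds as a normal subgroup of the irreducible linear group $X_{uv}^{\Gamma(v)}$. Hence $O_r(X_v^{[1]})=1$.

If $X_v^{[1]}\ne1$, its centralizer in $X_v$ contains $X_u^{[1]}$, and so covers the socle of $X_v^{\Gamma(v)}$. The preimage of the socle in this centralizer is an $r$-group modulo the central $r'$-subgroup $Z(X_v^{[1]})$. So it has a normal Sylow $r$-subgroup. Thus, whether or not $X_v^{[1]}=1$, the group $V_1=O_r(X_v)$ maps isomorphically onto the socle. In particular it is minimal normal in $X_v$.

If $Y\cap V_1=1$, then $Y$ centralizes $V_1$, so $Y^{\Gamma(v)}$ is semiregular. By connectivity $L_{uv}=1$. Then $Y$ is an $r$-group, so $Y\le V_1$, a contradiction. Hence $V=V_1$.

Now $C_Y(V)=V\times N$, and $N\cong L_u^{[1]}$ embeds in $Y_0$ by (1). This gives part 1. For $s\ne r$ we have $O_s(Y)\le N$, which gives part 2.

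A characteristic subgroup of $L_{uv}$ with a non-zero fixed vector centralizes $V$, by irreducibility, and so lies in $X_v^{[1]}$. It is $g$-invariant, so it is trivial by (1). In part 4 the only alternative is $d=5$, and then $|Y|$ divides $80$ by part 1. ∎

### 2.2 Reduction to a simple group

Let $K$ be maximal among the normal subgroups of $X$ properly contained in $L$, and put $T=L/K$.

**Lemma 2.**

1. *Every normal subgroup of $X$ properly contained in $L$ meets $G$ and $Y$ trivially.*
2. *$T$ is simple. Identifying $G$ and $Y$ with their images, we have $T=GY$ and $|G\cap Y|=|K|$ in $T$. So $|Y|=|T:G||K|$, and $|K|$ is a proper divisor of $|G|$.*
3. *$K$ is soluble. Either $K\le Z(L)$, or a perfect central extension of $T$ acts non-trivially on an elementary abelian group $W$ of order dividing $|K|$.*

*Proof.* (1) Such a subgroup $K_1$ does not contain $G$, so it meets $G$ trivially. It is intransitive, since otherwise $X/K_1$ would be soluble. As $G$ is simple and permutes the $K_1$-orbits transitively, there are more than two of them. If $(K_1)_v\ne1$, then connectivity and local primitivity make $K_1$ locally transitive, so it has at most two orbits. Hence $(K_1)_v=1$.

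(2) The order statements follow from part 1 and the solubility of $Y$. Write the chief factor $L/K$ as a product $T_1\times\dots\times T_k$ of simple groups, and let $G_i,Y_i$ be the projections of $G,Y$. Since $X=LX_v$, the group $X_v$ permutes the factors transitively. So the $Y_i$ have equal orders. Also $T_i=G_iY_i$, so $G_i\cong G$.

Suppose $k\ge2$, and let $\Delta\cong G$ be the projection of $G$ to $T_1\times T_2$. Dedekind's law gives
$$G_1\times G_2=\Delta\,\big((G_1\cap Y_1)\times(G_2\cap Y_2)\big).$$
Thus $G$ is a product of two soluble subgroups of the same order. That order is divisible by every prime dividing $|G|$. Baddeley and Praeger [1, Theorem 1.1] list the factorizations of simple groups in which both factors have this divisibility property, and none has two soluble factors. So $k=1$.

(3) Suppose $S^j$ is a non-abelian chief factor of $X$ within $K$. Then $2^j$ divides $|G|$ but not $j!$, so $G$ normalizes each simple factor. Since $\operatorname{Out}S$ is soluble and $|S|<|G|$, the group $G$ centralizes $S^j$. Hence so does $L$, which is absurd because $K\le L$.

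If some $X$-chief factor within $K$ is not centralized by $L$, let $W=K_1/K_2$ be the highest such factor in a chief series. In a perfect group the hypercentre equals the centre. So $L/K_1$ is a perfect central extension of $T$, and it acts non-trivially on $W$. If there is no such factor, the same fact gives $K\le Z(L)$. ∎

When $K$ is central, it is a quotient of the Schur multiplier of $T$.

**Lemma 3.** *$G$ is a proper subgroup of $T$.*

*Proof.* Otherwise $L=K\rtimes G$ and $|K|=|Y|>1$. Let $W=K/K_0$ be any $X$-chief factor at the top of $K$, say a $p$-group. As $L$ is perfect, $G$ acts faithfully on $W$. So $L/K_0=W\rtimes G$ is an affine group on $W$. In this action $Y$ is faithful and transitive, and contains no non-trivial translation.

A transitive group of $p$-power degree has no non-trivial normal $p'$-subgroup. Therefore $p=r$, and $N=1$ by Lemma 1(1).

Let $W'$ be an $X$-chief factor within $K$ of order $s^b$, with $s\ne r$. Suppose $L$ acts non-trivially on it. Then $Y$ acts faithfully, by Lemma 2(1) applied to $C_L(W')$. At most $b$ linear characters of $V$ occur in $W'\otimes\overline{\mathbb F}_s$. They generate the dual of $V$, so $Y_0$ permutes them faithfully, and $|Y_0|$ divides $b!$. But $s^b$ divides $|K|=d|Y_0|$ and does not divide $b!$, a contradiction.

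So $K$ has a normal $s$-complement for every prime $s\neq r$. Since every top chief factor is an $r$-group, $K$ is an $r$-group. Hence $Y=V$. A transitive abelian group is self-centralizing, so $V$ contains the translations by $C_W(V)\ne1$. This is a contradiction. ∎

### 2.3 The possible factorizations

We apply the classification of Li and Xia [11, Theorem 1.1, Tables 1.1 and 1.2, and the propositions cited in that theorem] to $T=GY$. We keep the entries in which $G$ is simple and $|T:G|$ divides the order of the stated overgroup of $Y$. Up to automorphisms of $T$, and treating $\mathrm{PSL}_4(2)$ as $A_8$, they are as follows.

In (III)–(V), $M$ is the natural module, $P_m$ is the stabilizer of a totally singular $m$-space $E$, and $U$ is its unipotent radical. The characteristic is $p$.

**(I)** $T=A_n$, $G=A_{n-k}$ with $k\le2$, and $Y$ is $k$-transitive.

**(II)** $(G,T)$ is one of:

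- $(\mathrm{PSL}_2(11),M_{11})$, $(M_{11},M_{12})$, $(M_{22},M_{23})$ or $(M_{23},M_{24})$;
- $(\mathrm{PSL}_2(11),M_{12})$, with $Y\le M_9{:}S_3$;
- $(M_{22},\mathrm{HS})$, with $5^{1+2}\trianglelefteq Y$.

**(III)** $T=\Omega_{2m+1}(q)$ with $q$ odd and $m\ge2$, $G=\Omega^-_{2m}(q)$, and $Y\le P_m$. This includes the entries for $\mathrm{PSp}_4(q)$ with $q$ odd.

**(IV)** $T=\mathrm{PSU}_{2m}(q)$ with $m\ge2$, $G=\mathrm{SU}_{2m-1}(q)$, and $Y\le P_m$ induces a subgroup of $\mathrm{GL}_1(q^{2m}).m$ on $E$.

**(V)** $Y\le P_m$ induces a subgroup of $\mathrm{GL}_1(q^m).m$ on $E$, and either

- $T=\mathrm{P}\Omega^+_{2m}(q)$ and $G=\Omega_{2m-1}(q)$, with $m\ge3$ and $(m,q)\ne(3,2),(3,3),(4,2)$; or
- $T=\mathrm{Sp}_{2m}(q)$ and $G=\Omega^-_{2m}(q)$, with $q$ even, $m\ge2$ and $(m,q)\neq(2,2)$.

**(VI)** One of the following lines holds.

| Line | $T$ | $G$ | $Y$ lies in | Index of $G$ |
|---|---|---|---|---|
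| 1 | $\Omega_8^+(2)$ | $\mathrm{Sp}_6(2)$, $A_9$ | $2^j{:}15.4$, $j\in\{2,6\}$ | $120$, $960$ |
| 2 | $\mathrm{PSL}_2(q)$, $q=11,19,29,59$ | $A_5$ | $q{:}\frac{q-1}2$ | $11,57,203,1711$ |
| 3 | $\mathrm{Sp}_6(2)$ | $A_8$ | $3^{1+2}{:}\mathrm{GL}_2(3)$ | $72$ |
| 4 | $\mathrm{PSU}_3(3)$ | $\mathrm{PSL}_2(7)$ | $3^{1+2}{:}8$ | $36$ |
| 5 | $\mathrm{PSU}_3(5)$ | $A_7$ | $5^{1+2}{:}8$ | $50$ |
| 6 | $\mathrm{PSU}_4(3)$ | $\mathrm{PSL}_3(4)$ | a group of order dividing $2^4\cdot3^6\cdot5$ | $162$ |
| 7 | $\Omega_7(3)$ | $G_2(3)$ | $3^5{:}2^4.\mathrm{AGL}_1(5)$ | $1080$ |
| 8 | $\mathrm P\Omega_8^+(3)$ | $\Omega_7(3)$ | $3^6{:}2^4.\mathrm{AGL}_1(5)$ | $1080$ |
| 9 | $\Omega_7(3)$ | $\mathrm{Sp}_6(2)$ | $3^{3+3}{:}13{:}3$ | $3^5\cdot13$ |
| 10 | $\mathrm P\Omega_8^+(3)$ | $\Omega_8^+(2)$ | a group of order $3^{10}\cdot13$ | $3^7\cdot13$ |

Below, $W$ denotes a group as in Lemma 2(3).

### 2.4 Cases (I)–(IV)

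**Case (I).** For $n\ge9$, a non-trivial projective representation of $A_n$ has degree at least $n-2$ [9, Proposition 5.3.7]. No $(n-2)$th power of a prime divides $|A_{n-1}|$. For $n\le8$, the order of $W$ would divide $2520$, which is also impossible. So $K$ is central.

Double transpositions lift to elements of order 4 in $2.A_n$, while $G$ embeds in $L$. Hence $|K|$ is odd. If $|K|=3$, then $n\in\{6,7\}$. By Gaschütz's theorem neither $G$ nor $Y$ contains a Sylow 3-subgroup of $T$. This gives $9=|T|_3\le3\cdot3/3$, which is false.

So $K=1$ and $Y$ is sharply $k$-transitive. If $k=1$ we obtain (a). If $k=2$, the Fitting subgroup of $Y$ has prime power order $n$. Then $n=d$, and we obtain (b).

**Case (II).** Lemma 1(2) excludes HS, since $V$ is abelian. In the other cases $11$ divides $|T|$, but $11\nmid|\mathrm{GL}_b(s)|$ whenever $b\ge2$ and $s^b$ divides $|G|$. So $K$ is central, with $|K|\le2$ for $M_{12}$ and $K=1$ otherwise.

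For $M_{23}$ we get $|Y|=d=23$, as in (d). If $|Y|\in\{12,24\}$, then $d=8$ and $|L_{uv}|=3$, contrary to Lemma 1(3).

There remains $(\mathrm{PSL}_2(11),M_{12})$. Here $|Y|=144$, $Y=3^2{:}SD_{16}$ and $L_{uv}=SD_{16}$. Take the 12-point action in which $M_9{:}S_3$ stabilizes a triple. The orbit lengths are $1,2,9$ for $Y$ and $1,2,1,8$ for $L_{uv}$. Since $g$ normalizes $L_{uv}$, the group $T=\langle Y,g\rangle$ preserves the orbit of length 2, a contradiction.

**Case (III).** Here $G$ is the stabilizer of a vector whose perpendicular space has minus type. So $Y$ is transitive on the vectors of that norm. None of them lies in $E^\perp$, and every coset $w+E$ with $w\notin E^\perp$ contains one. Hence
$$Y\text{ is transitive on }(M/E)\setminus(E^\perp/E). \tag{2}$$
In particular $Y$ is irreducible on $M/E^\perp$, and on its dual $E\cong U/U'$.

If $Y\cap U\not\le U'$, then $U\le Y$. But $U$ is non-abelian and $|U|^2>|T|_p$, contrary to Lemma 1(2). So $Y\cap U\le U'$, and $Y\cap U$ acts trivially on $M/E$.

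The soluble irreducible group $Y/(Y\cap U)$ has a non-trivial normal $p'$-subgroup $S$. It has no non-zero fixed vector on $M/E^\perp$, and it is trivial on $E^\perp/E$ by determinants. So $[M/E,S]$ is a $Y$-invariant complement to $E^\perp/E$. This contradicts (2).

**Case (IV).** The preimage of $Y$ in $\mathrm{SU}_{2m}(q)$ is transitive on unit vectors, hence on the non-zero vectors of $M/E\cong\mathbb F_{q^{2m}}$. It acts there by $\mathbb F_{q^2}$-linear maps $x\mapsto ax^\sigma$ whose determinants lie in $\mathbb F_q$. The determinant of such a map is $\pm\mathrm N(a)$, where $\mathrm N$ is the norm to $\mathbb F_{q^2}$. So the set $\{x:\mathrm N(x)\in\mathbb F_q^*\}$ is invariant, a contradiction.

### 2.5 Case (V)

Identify $M/E$ with the field $F$ of order $q^m=p^\nu$, where $\nu\ge3$. In the orthogonal case $|T:G|=q^{m-1}(q^m-1)/|Z(\Omega^+_{2m}(q))|$. In the symplectic case $|T:G|=q^m(q^m-1)$.

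We have $|Y:Y\cap U|_p\le m_p$. Also $|Y|_p>m_p^2$, except possibly for $T=\mathrm{Sp}_8(2)$. So $r=p$ by Lemma 1(2), or by Lemma 1(4) in the exceptional case. Thus $Y\cap U\le V$, and $L_{uv}$ embeds in the Levi factor.

Let $s$ be a primitive prime divisor of $p^\nu-1$, except that $s=21$ if $p^\nu=64$. Then $L_{uv}$ has a unique cyclic subgroup $S$ of order $s$, and $S$ acts on $F$ by multiplications. For prime $s$ this holds because $s>m$. For $p^\nu=64$, note that $63$ divides $|L_{uv}|$, and that elements of $63{:}6$ outside $F^*$ have order dividing $6$, $9$ or $14$.

By Lemma 1(3), $V$ is a sum of faithful irreducible $S$-modules. Hence $d$ is a power of $q^m$, and $V=[V,S]\le U$.

Identify $U$ with the space of $\mathbb F_q$-bilinear forms on $F$ that are alternating (orthogonal case) or symmetric (symplectic case). With $\operatorname{Tr}$ the trace to $\mathbb F_q$, put
$$U_0=\{\operatorname{Tr}(axy):a\in F\},\qquad U_i=\{\operatorname{Tr}(a(xy^{q^i}-x^{q^i}y)):a\in F\}\quad(1\le i\le m/2).$$
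The alternating forms are $U_{\rm alt}=\sum_{i\ge1}U_i$. In the symplectic case $U=U_0\oplus U_{\rm alt}$.

Unless $T$ is orthogonal with $m=4$, the automorphisms of $T$ induced by $X_{uv}$ come from semisimilarities of $M$. For $\mathrm{Sp}_4(q)$ this holds because $Y$ fixes a totally isotropic 2-space but no 1-space. These semisimilarities fix $E=C_M(V)$ and normalize $S$, so they act on $F$ by maps $x\mapsto ax^\sigma$. They therefore preserve every $U_i$.

**The orthogonal case.** We have $d=q^m$. For $m\le4$ this holds because $|U|<q^{2m}$. For $m\ge5$ it holds because $V$ is irreducible under $X_{uv}$ and each $|U_i|\le q^m$.

It follows that $q\le|K|_p\le qm_p$ and $|K|_{p'}\le m$. So any $W$ has order at most $q^m$. But $T$ has no proper subgroup of index at most $q^m$ [9, Theorem 5.2.2]. Hence $K$ is central. This is impossible, because the Schur multiplier of $T$ has order $\gcd(4,q^m-1)$, which is prime to $p$.

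**The symplectic case.** The characteristic subgroup $D=C_{L_{uv}}(S)$ of $L_{uv}$ is cyclic of order $(2^\nu-1)/t$, where $t$ divides $m$. Since $|D|$ is odd, $D$ lies in a Levi complement. So we may take $M=F^2$ with the form $\operatorname{Tr}(xy'+x'y)$, with $E=F\oplus0$, and with $D$ consisting of maps $\operatorname{diag}(a,a^{-1})$.

*Claim. If $i\not\equiv j\pmod\nu$, then $2^i+2^j$ is congruent modulo $|D|$ neither to $0$ nor to a power of $2$.*

Suppose otherwise. Multiply by $t$ and shift the exponents cyclically modulo $\nu$. We get a multiple of $2^\nu-1$ of the form $t(2^i+2^j)$ or $t(2^i+2^j-2^k)$, with $i\ne j$ and all exponents in $[0,\lfloor2\nu/3\rfloor]$. This number is non-zero and has absolute value at most $\frac32t\,2^{\lfloor2\nu/3\rfloor}$.

Now $t$ divides $\gcd(\nu,2^\nu-1)$. So $t=1$ for $\nu\le11$ with $\nu\ne6$; $t\le3$ for $\nu=6,12$; and $t\le\nu$ always. The bound is therefore less than $2^\nu-1$ unless $(\nu,t)=(6,3)$. In that case, modulo $21$, the numbers $1+2^j$ for $1\le j\le5$ are $3,5,9,17,12$, whereas the powers of 2 are $1,2,4,8,16,11$. This proves the claim.

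By the claim, $F\oplus0$ and $0\oplus F$ are non-isomorphic irreducible $\mathbb F_2D$-modules, so $N_T(D)$ permutes them. Hence $N_T(D)$ preserves the quadratic form $\operatorname{Tr}(xy)$. It also normalizes the field of $F$-scalars, since these are the self-adjoint elements of the algebra generated by $D$. Therefore
$$\langle L_{uv},g\rangle\le N_T(D)\le \mathrm O^+_{2m}(q)\cap\big(\mathrm{SL}_2(F).m\big).$$

The claim also shows that $U_0$ and $U_{\rm alt}$ have no common $D$-composition factor. By irreducibility, either $V\le U_0\le\mathrm{SL}_2(F)$ or $V\le U_{\rm alt}\le\mathrm O^+_{2m}(q)$. In both cases $\langle Y,g\rangle\ne T$, a contradiction.

### 2.6 Case (VI)

*Line 1.* By Lemma 1(4), $r=2$. So $L_{uv}$ embeds in $15.4$ and has characteristic subgroups $Z_3$ and $Z_5$. By Lemma 1(3), $V\le[2^j,Z_3]\cap[2^j,Z_5]$. This intersection is trivial for $j=2$. It is also trivial for $j=6$: there $2^6$ is the fully deleted permutation module for $A_8$, and the two subgroups are generated by disjoint cycles.

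In lines 2–10, $|K|=|Y|/|T:G|$ divides $2^3\cdot3^3\cdot5$. The only possible non-abelian simple sections of $\mathrm{GL}(W)$ are then $\mathrm{PSL}_3(2)$ and $\mathrm{PSL}_3(3)$. So $K$ is central. Recall also that $|G\cap Y^x|=|K|$ for every $x\in T$.

*Line 2.* Since $\mathrm{SL}_2(q)$ contains no $A_5$, we have $K=1$. If $q=19$, both factors contain subgroups of order 3, and these are conjugate in $T$, a contradiction. Otherwise $d=q$ by Lemma 1(2), and we obtain (d).

*Line 3.* Here $|Y|\in\{72,144\}$. A Sylow 2-subgroup of $Y$ is irreducible on the Frattini quotient of $3^{1+2}$, so $|Y\cap3^{1+2}|\le3$. The image of $Y$ in $\mathrm{GL}_2(3)$ therefore contains $\mathrm{SL}_2(3)$. So $|O_3(Y)|\le3$ and $O_2(Y)$ embeds in $Q_8$. Neither group can be $V$.

*Lines 4–6.* The group $T$ has one class of involutions, and $|G|$ and $|Y|$ are even. So $|K|$ is even. This excludes lines 4 and 5, where the multiplier has odd order. In line 6 it embeds $\mathrm{PSL}_3(4)$ in the double cover $\Omega_6^-(3)$ of $T$. But the subgroup $2^4{:}\mathrm{SL}_2(4)$ has no faithful representation of degree less than 15 in odd characteristic.

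*Lines 7 and 8.* The Sylow 3-subgroup of $Y$ is normal, so it is $V$. By Lemma 1(1), $5$ divides $|Y_0|$. Hence $d\ge81$, and $3$ divides $|K|$. This excludes line 8, where the multiplier has order 4.

In line 7 we obtain a subgroup $G_2(3)$ of $3.\Omega_7(3)$. The latter group has an irreducible character $\chi$ of degree 27. The irreducible characters of $G_2(3)$ of degree at most 27 have degrees 1 and 14, and both take the value 1 at an element $x$ of order 13. Thus $\chi(x)\ge14$. This is impossible, as the centralizer of $x$ in $3.\Omega_7(3)$ has order 39.

*Line 9.* The group $Y\cap3^{3+3}$ has order at least $3^4$. It is normalized by an element of order 13, which is irreducible on both layers. So it is the whole non-abelian group $3^{3+3}$, contrary to Lemma 1(2).

*Line 10.* Here $|K|$ is odd, so $K=1$. Then $Y$ is regular in the primitive action of $T$ on the cosets of $G$. By [12, Theorem 1.1], no primitive group with socle $\mathrm P\Omega_8^+(3)$ has a regular subgroup.

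In every surviving case $K=1$. So $T=L$ is simple, normal in $X$ and arc-transitive.

### 2.7 The last assertion of Theorem A

Suppose (d) holds and $X$ is 2-arc-transitive. Then $X_{uv}$ induces all of $\operatorname{Aut}V$. This is impossible in $\operatorname{Aut}M_{23}=M_{23}$.

For $T=\mathrm{PSL}_2(d)$, the group $X_{uv}$ induces a split torus of $\mathrm{PGL}_2(d)$. The element $g$ normalizes this torus but not $V$, so it inverts the torus. Thus $[X_{uv},g]\le L_{uv}$ has order $(d-1)/2$. So $\Gamma$ has $d+1$ vertices, which gives $\Gamma=K_{60}$.

Cases (a) and (c) occur by [5]. Pairs of the shape (b) appear in [13], and here is an explicit example with soluble stabilizer. On $\mathbb F_{256}$ take $H=\mathrm{AGL}_1(256)\le A_{256}$ and $g:x\mapsto x^{154}$. Then $g$ is a product of 102 disjoint transpositions and normalizes $\mathrm{GL}_1(256)$.

The 2-transitive group $\langle H,g\rangle$ is affine or equals $A_{256}$. The group $H$ does not embed in $\mathrm{GL}_8(2)$, since it would be irreducible with $O_2(H)\ne1$. So in the affine case the socle would be the translation group of $H$, and $g$ would be additive, which it is not. Hence $\langle H,g\rangle=A_{256}$. The coset graph defined by $HgH$ is a 2-arc-transitive Cayley graph on $A_{254}$ of valency 256. ∎

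## 3. Proof of Theorem B

We count the vertex-regular subgroups of two groups acting on the 4-regular tree $\mathcal T$, and decide which of them are maximal.

### 3.1 The two universal groups

We use the classification of amalgams due to Gardiner, Weiss and Potočnik; see [15]. Consider a 2-arc-transitive subgroup of $\operatorname{Aut}\mathcal T$ with finite vertex stabilizers. Either its vertex stabilizer embeds in $S_3\times S_4$, or it is conjugate to one of two groups $\Pi=H*_CB$. Here $H$, $C$, $B$ are the vertex, arc and edge stabilizers of

- $\operatorname{Aut}\mathrm{PSL}_3(3)$ on the incidence graph of the projective plane (put $k=3$, $s=4$); or
- $\operatorname{Aut}G_2(3)$ on the incidence graph of the generalized hexagon (put $k=6$, $s=7$).

The group $\Pi$ is $s$-arc-transitive. Put $n=|H|=16\cdot3^k$.

Let $H=\Pi_v$, and let $v_1,\dots,v_4$ be the neighbours of $v$. Write $O_w=O_3(\Pi_w)$, $C_i=\Pi_{vv_i}$ and $U_i=O_3(C_i)$. Take $u=v_1$, $C=C_1$ and $U=U_1$. Call an involution *central at $w$* if it fixes $w$ and all neighbours of $w$.

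We need the following standard facts about these parabolic subgroups.

**(F1)** $H=O_v\rtimes\mathrm{GL}_2(3)$ induces $\mathrm{PGL}_2(3)=S_4$ on $\mathcal T(v)$. Its Sylow 2-subgroups are semidihedral of order 16 and self-normalizing. The stabilizer of an $s$-arc has order 4.

**(F2)** $C=U\rtimes D$, where $D=\langle z_v,z_u\rangle\cong2^2$ and $C_U(D)=1$. The involution $z_v$ is central at $v$ and induces a transposition on $\mathcal T(u)$. We have $B=C\langle\tau\rangle$, where the polarity $\tau$ interchanges $z_v$ and $z_u$. The group $C_U(\tau)$ is a Sylow 3-subgroup of $\mathrm{SO}_3(3)$ or ${}^2G_2(3)$, of order 3 or 27.

**(F3)** For $k=3$, $H=\mathrm{AGL}_2(3)$ and the $v_i$ are the four directions of the affine plane. The group $Z(U_i)=O_v\cap O_{v_i}$ consists of the translations in direction $i$. Put $J=1$.

For $k=6$, $O_v\cong3^{1+2}\times3^2$. Its centre $J$ lies in every $O_{v_i}$, and $O_v/J$ is a natural module for $\mathrm{SL}_2(3)$.

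**(F4)** Call an element of $U$ *regular unipotent* if it acts non-trivially on both $\mathcal T(v)$ and $\mathcal T(u)$. Such elements have order 3 if $k=3$, and order 9 if $k=6$.

We record three consequences.

First, the Sylow 2-subgroup $D\langle\tau\rangle$ of $B$ is dihedral. So the involutions in $B\setminus C$ form one $C$-class. Since $|C_C(\tau)|=6$ or $54$, their number is $\iota=18$ or $54$ respectively.

Second, $SD_{16}$ has just two classes of involutions. So every involution fixing a vertex is central at some vertex.

Third, the groups $(O_v\cap O_{v_i})/J$ are the four lines of $O_v/J$. Hence
$$O_v=\bigcup_{i=1}^4(O_v\cap O_{v_i}). \tag{3}$$

**Lemma 4.** *$\Pi$ has no proper 2-arc-transitive subgroup, and is self-normalizing in $\operatorname{Aut}\mathcal T$.*

*Proof.* Let $W\le\Pi$ be 2-arc-transitive. The image of $W_v$ in $S_4$ contains the normal four-group, so $W_v$ contains $Q_8$. Hence $W_v$ does not embed in $S_3\times S_4$. If $W\ne\Pi$, it follows that $k=6$ and that $W$ is a copy of the group for $k=3$.

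Then $O_3(W_v)\le O_v$ is irreducible of order 9 and moves a vertex at distance 2 from $v$. So it meets $J$ trivially, and $O_v=J\times O_3(W_v)$ is abelian. This contradicts (F3).

The stabilizer of $v$ in the normalizer of $\Pi$ permutes the finite generating set formed by $H$ and the four edge stabilizers at $v$. It does so faithfully, as $\Pi$ is vertex-transitive. So the normalizer has finite vertex stabilizers and is itself one of the two groups. By the first part it equals $\Pi$. ∎

### 3.2 Regular subgroups

**Lemma 5.** *Let $Q\le H$. Let $\Sigma=\Sigma^{-1}=Q\Sigma Q$ be a union of four cosets $Qx_i$ in $\Pi$, with $v^{x_i}=v_i$. Then $\langle\Sigma\rangle$ is vertex-transitive, with stabilizer $Q$ at $v$.*

*Proof.* The map $Qx\mapsto v^x$, from the connected coset graph defined by $\Sigma$ to $\mathcal T$, is a covering. As $\mathcal T$ is a tree, it is bijective. ∎

Take $Q=1$. A vertex-regular subgroup $R$ then corresponds to a unique choice of

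- a permutation $\pi$ of $\{1,2,3,4\}$ with $\pi^2=1$; and
- elements $x_i$ mapping the arc $(v_{\pi(i)},v)$ to $(v,v_i)$, with $x_{\pi(i)}=x_i^{-1}$.

Consider an arc-transitive subgroup of $\Pi$ with arc stabilizers of order $c$ and with $j$ involutions reversing a given edge. The number of its vertex-regular subgroups is
$$j^4+6cj^2+3c^2. \tag{4}$$
For $\Pi$ itself this is $349920=810n$ if $k=3$, and $85030560=7290n$ if $k=6$.

Let $P$ be one of the $3^k$ Sylow 2-subgroups of $H$. Then $P\cap C$ is a Sylow 2-subgroup of $C$, and its normalizer in $B$ is dihedral of order 8. Put
$$W_P=\langle P,\,N_B(P\cap C)\rangle.$$
By Lemma 5, $W_P$ is arc-transitive with stabilizer $P$ at $v$. It does not depend on the chosen neighbour, so $W_P^h=W_{P^h}$ for $h\in H$. By (4) with $c=4$ and $j=2$, it contains 160 vertex-regular subgroups.

At each vertex $w$, the group $W_P$ induces $D_8$ on $\mathcal T(w)$. So it preserves a unique partition of $\mathcal T(w)$ into two pairs, which we call its *pairing* at $w$.

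**Lemma 6.** *If $P\ne P'$, then the pairings of $W_P$ and $W_{P'}$ agree at some vertex and differ at some vertex.*

*Proof.* The central involutions of $P$ and $P'$ are conjugate by some $h\in O_v$. By (3), $h$ is trivial on some $\mathcal T(v_i)$. So the two involutions induce the same transposition there, and the pairings at $v_i$ agree.

Suppose the pairings agree everywhere. By Sylow's theorem, for each $w$ some $h_w\in O_w$ conjugates $(W_P)_w$ to $(W_{P'})_w$. For adjacent $w,w'$, both $h_w$ and $h_{w'}$ lie in $O_3(\Pi_{ww'})$ and conjugate $(W_P)_{ww'}$ to $(W_{P'})_{ww'}$. Since $N_U(D)=1$, they are equal. So $h_v$ fixes every vertex, and $P=P'$. ∎

**Lemma 7.** *A vertex-regular subgroup $R$ is non-maximal in $\Pi$ if and only if one of the following holds:*

- *(α) $R\le W_P$ for some $P$;*
- *(β) $k=3$, and $RQ$ is a group for some $Q\le H$ of order 3.*

*In (β), $Q$ is generated by a regular unipotent element of some $U_i$.*

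*Proof.* Both conditions clearly imply non-maximality. Conversely, let $R<W<\Pi$ and put $Q=W_v\ne1$.

Suppose $|Q|$ is even. Then $W$ contains an involution central at some vertex, and hence one central at each vertex. By (F2), every arc stabilizer in $W$ then has order divisible by 4.

By Lemma 4, $Q^{\mathcal T(v)}$ is either a 2-group or has orbits of lengths 1 and 3.

In the first case $Q$ is a 2-group, by connectivity. Choose $P\ge Q$. Then $Q\cap C_i=P\cap C_i=:D_i$ for each $i$, and $x_i$ conjugates $D_{\pi(i)}$ to $D_i$. So does any $x\in W_P$ mapping $(v_{\pi(i)},v)$ to $(v,v_i)$. Thus $x^{-1}x_i\in N_{C_i}(D_i)=D_i$, and (α) holds.

In the second case each $W_w$ fixes a unique neighbour $w^*$. Comparing orders gives $W_w=W_{w^*}$, so the edges $\{w,w^*\}$ form a perfect matching. A 3-element of $W$ fixing an arc outside the matching fixes two neighbours of each end, and hence all of them. By induction it fixes an infinite path, so it is trivial by (F1).

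Thus $Q$ has a normal Sylow 3-subgroup $\langle y\rangle$ of order 3, and $y$ is regular unipotent. By (F4), $k=3$. If $|Q|$ were even, $Q$ would contain an involution central at $v$. Its action on $\mathcal T(v)$ shows that it centralizes $y$, while its action on $\mathcal T(v^*)$ shows that it inverts $y$. Hence $|Q|=3$. ∎

In case (β), note that $RQ$ acts regularly on the arcs outside the matching.

**Lemma 8.** *Exactly $10n$ vertex-regular subgroups satisfy (α). For $k=3$, exactly $48n$ satisfy (β), and none satisfies both.*

*Proof.* By Lemma 6, a vertex-transitive group lies in at most one $W_P$. So (α) holds for $160\cdot3^k=10n$ subgroups.

Suppose $R$ satisfies both conditions. The conjugates of $W_P$ under $RQ$ are its three conjugates under $Q$. Their pairings are distinct at $v$, and hence at every vertex. This contradicts Lemma 6.

*Counting the pairs $(R,Q)$ in (β).* There are 4 choices for the neighbour fixed by $Q$; say it is $v_1$. Then $\pi(1)=1$, and $x_1$ is one of the 18 involutions reversing $\{v,v_1\}$. It must normalize $Q$.

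On $U/Z(U)\cong\mathbb F_3^2$, the involution $x_1$ interchanges the two axes $O_v/Z(U)$ and $O_u/Z(U)$. So it inverts $Z(U)=U'$, and the two diagonals are its eigenlines. It therefore normalizes exactly four regular unipotent subgroups of order 3: three over the $(-1)$-eigenline and one over the $(+1)$-eigenline.

Next, $RQ$ contains a unique element $\rho$ reversing $\{v,v_2\}$, and it is an involution. Each of the 18 choices of $\rho$ gives a vertex-transitive group with stabilizer $Q$, by Lemma 5 applied to $Qx_1\cup Q\rho Q$. Inside that group, each of the 4 choices of $\pi$ on $\{2,3,4\}$ determines $x_2,x_3,x_4$ uniquely. So the number of pairs is
$$4\cdot18\cdot4\cdot18\cdot4=20736=48n.$$

It remains to show that $R$ determines $Q$. Suppose that $Q=\langle y\rangle$ and $Q'=\langle y'\rangle$ both satisfy (β) for $R$.

*Suppose both fix $v_1$.* Choose labels and generators so that $\pi\in\{1,(3\,4)\}$ and $y,y'$ both induce $(2\,3\,4)$. Regularity on the arcs outside the matching gives
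$$x_3=y^{\varepsilon}x_2y=y'^{\varepsilon}x_2y',$$
where $\varepsilon=-1$ if $\pi=1$, and $\varepsilon=1$ otherwise. So $x_2$ conjugates $h_1=y'^{-\varepsilon}y^{\varepsilon}$ to $h=y'y^{-1}$. Both elements lie in $O_v$, so both lie in $O_v\cap O_{v_2}=Z(U_2)$.

If $\varepsilon=-1$, then $h_1=h$, and $h=1$ because $x_2$ inverts $Z(U_2)$. If $\varepsilon=1$, then $h_1=(h^{-1})^y\in Z(U_2)\cap Z(U_3)=1$. In both cases $Q=Q'$.

*Suppose $Q$ fixes $v_1$ and $Q'$ fixes $v_2$.* Then $\pi\in\{1,(3\,4)\}$. Choose $y$ and $y'$ to map $v_3$ to $v_4$, and put $c=yy'^{-1}\in C_3$.

If $\pi=1$, then $x_3^y=x_4=x_3^{y'}$, so $c$ centralizes $x_3$. If $\pi=(3\,4)$, then $yx_3$ and $y'x_3$ are involutions reversing $\{v,v_3\}$, and $c$ is their product. In both cases the image of $c$ in $C_3/U_3\cong2^2$ is fixed by an edge reversal. By (F2), this image is not that of an involution central at $v$.

On the other hand, the linear parts of $y$ and $y'$ are transvections with different directions. Let $e$ span direction 3, and let $f$ be its image under the linear part of $y$. Its image under the linear part of $y'$ is $\pm f$. The sign is minus, since $f-e$ cannot lie in two directions. So the linear part of $c$ has determinant 1 and negates $e$. Thus $c\in U_3\cdot(-1)$, a contradiction. ∎

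Consequently the number of vertex-regular subgroups that are maximal in $\Pi$ is
$$(810-10-48)\,n=752\,n\quad(k=3),\qquad(7290-10)\,n=7280\,n\quad(k=6). \tag{5}$$

### 3.3 The permutation groups

**Lemma 9.** *If $R$ is vertex-regular and maximal in $\Pi$, then $\Pi$ induces $A_n$ on the cosets of $R$.*

*Proof.* The action is primitive of degree $n$, and $H$ is regular.

We first show that all the permutations are even. This holds for $H$, because its Sylow 2-subgroups are non-cyclic. The $B$-orbits on the cosets correspond to the $R$-orbits on edges. They are regular, except for one orbit for each fixed point of $\pi$. In such an orbit the point stabilizer is conjugate to $\langle\tau\rangle$, so $\tau$ fixes $|C_C(\tau)|\in\{6,54\}$ points. Since $\pi$ has an even number of fixed points, the number of points fixed by $\tau$ is divisible by 4. As $4\mid n$, the permutation $\tau$ is even. Finally, $\Pi=\langle H,\tau\rangle$.

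The degree has exactly two prime divisors. By the O'Nan–Scott theorem, either the image is almost simple, or $n=108^2$ and the image lies in $S_{108}\wr S_2$ in product action.

Consider the product action. A subgroup of index at most 2 in $\Pi$ contains $O_v\,\mathrm{SL}_2(3)$. Hence it contains $z_v$, its conjugate $z_u$, and so all of $H$. Thus $H$ preserves both coordinates. The coordinate stabilizers $H_1,H_2$ have order 108, and $H_1\cap H_2^h=1$ for all $h\in H$. But every subgroup of order 4 in $SD_{16}$ contains the centre. So $H_1$ and $H_2$ both contain $H$-conjugates of $z_v$, a contradiction.

The almost simple primitive groups that have a regular subgroup and do not contain $A_n$ are listed in [12, Theorem 1.1 and Tables 16.1–16.3]. In those tables, degree 432 or 11664 can arise only for $\mathrm{PSL}_m(q)$ on points or hyperplanes, with a metacyclic regular subgroup. As $H$ is not metacyclic, the image is $A_n$. ∎

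### 3.4 Completion of the proof

Let $\Gamma$ be a connected tetravalent 4-arc-transitive Cayley graph on a non-abelian simple group $G$. Write $\Gamma=\mathcal T/\Lambda$ and $\operatorname{Aut}\Gamma=\Pi/\Lambda$, where $\Lambda$ is the group of deck transformations and $\Pi$ is one of our two groups.

The graph is not normal, since otherwise its vertex stabilizer would embed in $S_4$. The Du–Feng subgroup $T$ is arc-transitive and $3$ divides $|T_v|$, so $T$ is 2-arc-transitive. By Lemma 4, $T=\operatorname{Aut}\Gamma$. Hence $(G,\operatorname{Aut}\Gamma)=(A_{n-1},A_n)$. The preimage $R$ of $G$ is therefore vertex-regular and maximal in $\Pi$, with core $\Lambda$.

Conversely, let $R$ be vertex-regular and maximal in $\Pi$, with core $\Lambda$. By Lemma 9, $\Pi/\Lambda=A_n$. In this simple group $\tau$ does not normalize $H$, so $H\cap H^\tau=C$. Thus $\mathcal T/\Lambda$ is a connected tetravalent simple graph. It is an $s$-arc-transitive Cayley graph on $R/\Lambda=A_{n-1}$. By the preceding paragraph its full automorphism group is $\Pi/\Lambda$.

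An isomorphism between two such graphs lifts to an automorphism of $\mathcal T$ that conjugates one deck group to the other and normalizes $\Pi$. By Lemma 4 this automorphism lies in $\Pi$, so the two deck groups are equal. Each deck group is the core of exactly $n$ subgroups $R$, namely the preimages of the point stabilizers of $A_n$.

Dividing (5) by $n$ gives $752$ and $7280$ isomorphism classes. ∎
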